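# Parity Forwarding Rates Without Binning

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the achievable rate that Razaghi and Yu derived for parity forwarding in multiple-relay networks. The message tree and its random bin indices are replaced by nested prefixes of the source message. A receiver then faces one error event per prefix, instead of one per subset of the tree, and the candidates in each event are counted by counting bits. The proof covers every protocol in which each receiver knows the codewords on which its decoding test is conditioned. The original proof uses this property implicitly, and a three-relay example shows that the rate formula is false without it. A corrected formula, valid for every protocol, is also proved.

## I. Introduction

In a multiple-relay network, node $0$ sends a message to node $K+1$ with the assistance of nodes $1,\ldots,K$. The network is memoryless, with transition law $p(y_1,\ldots,y_{K+1}|x_0,\ldots,x_K)$, and the input of each relay depends only on its past outputs.

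The decode-and-forward (DF) strategy of Cover and El Gamal [2] was extended to such networks by Xie and Kumar [3], whose relays all decode the entire source message. Razaghi and Yu [1] removed this requirement with parity forwarding, in which a relay may decode only certain bin indices and forward further bin indices of them. Their main result, [1, Theorem 3], gives an achievable rate for a protocol described by a tree of bin indices. Its proof draws a random partition for each edge of the tree and builds nested superposition codebooks. It then associates an error event with each subset of the decoded messages and counts the message combinations consistent with the partitions.

This paper shows that these steps can be avoided. The sets of messages known to the different nodes turn out to be nested, so each node may as well decode an initial segment of the source bits. One substitution in the rate constraints of [1] shows that these segments can be chosen of decodable lengths. What remains is a union bound over the first prefix that a wrong candidate gets right.

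One qualification concerns the statement itself. The decoder in [1, Section IV-C] tests each codeword given the codewords beneath it, which presupposes that the receiver can compute them. We call a protocol *closed* when it can. Every protocol whose rate is evaluated in [1, Sections III and V] is closed, but the conditions listed in [1, Section IV-A] do not imply closedness, and without it the theorem is false (Section IV-B). Theorem 1 is the theorem of [1] with this assumption made explicit and no other change. Theorem 3 gives a corrected statement for the protocols that are not closed.

The coding techniques used here are known. Regular encoding with window decoding comes from Carleial [4] and Xie and Kumar [3], and partial decoding from [2, Theorem 7]. The closest schemes are the multirelay partial DF schemes of Ghabeli and Aref [5], [6], Rost and Fettweis [7], and Tang and Vu [8], which split the source message into parts decoded by different relays. Staggering transmissions in time is related to offset encoding [9]. Combining independent codewords symbol by symbol goes back to Willems and van der Meulen [10], and the threshold test is Shannon's [11]. The new step is the reduction of the general tree constraints to prefix constraints in Lemmas 1 and 2.

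Section II illustrates the idea with two relays. Section III contains the complete proof and is independent of the other sections. Section IV treats chain trees, the counterexample, and the corrected formula, and Section V concludes.

## II. Two-Relay Network: A Prefix Approach

### A. Bin Indices vs. Prefixes

In the protocol of [1, Section V-D], the first relay decodes $m_0$ and sends two independent bin indices of it, $m_{11}$ and $m_{12}$. The second relay decodes $m_{11}$ and sends a bin index $m_{21}$ of $m_{11}$.

Suppose instead that $m_{12}$ is the whole source message, and that $m_{11}$ and $m_{21}$ both equal its first $n\rho$ bits. A wrong candidate at the destination either has the right prefix or does not. These two cases, together with the decoding conditions at the relays, give

$$
\begin{aligned}
R_0-\rho&\le I(X_0,X_{12};Y_3|X_{11},X_{21}), &\qquad R_0&\le I(X_0;Y_1|X_{12},X_{11},X_{21}),\\
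R_0&\le I(X_0,X_{12},X_{11},X_{21};Y_3), & \rho&\le I(X_{11};Y_2|X_{21}).
\end{aligned}\tag{1}
$$

Taking $\rho=\min\{R_0,\,I(X_{11};Y_2|X_{21})\}$ recovers the rate found in [1].

### B. One Delay per Relay vs. One Delay per Message

In [1], the messages $m_{12}$ and $m_{11}$ derived from one source message share a block, so the test for one involves a hypothesis about the other. We send $m_0,m_{12},m_{11},m_{21}$ in four successive blocks. The codewords beneath any given one then belong to older source messages, which have already been decoded. Each test becomes a point-to-point test, and the extra delay costs no rate in the limit.

## III. Multirelay Parity Forwarding Without Binning

### A. Mathematical Formulation

We restate the definitions of [1] with a single message index. A protocol has $N$ messages, which form a tree $\tau$ rooted at the source message. Each message counts as its own descendant. The messages are partitioned into nonempty sets $\mathcal A_0,\ldots,\mathcal A_K$, where $\mathcal A_k$ is sent by node $k$, and the index of the sending node never decreases along an edge of $\tau$.

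Number the messages $0,\ldots,N-1$ by listing $\mathcal A_0,\ldots,\mathcal A_K$ in turn, each from its top superposition layer to its bottom one. In the notation of [1], the list is $m_{0n_0},\ldots,m_{01},m_{1n_1},\ldots,m_{K1}$. The root is then $0$, and in integer intervals

$$\mathcal A_k=[a_k,a_{k+1}),\qquad 0=a_0<a_1<\cdots<a_{K+1}=N.$$

Each receiver $k\in\{1,\ldots,K+1\}$ has a decoding set $\mathcal D_k\subset[0,a_k)$, no member of which descends from another. We have $\mathcal D_{K+1}=\{0\}$, and we put $\mathcal D_0=\{0\}$. Let $\mathcal G_k$ be the set of descendants of $\mathcal D_k$, that is, the messages that node $k$ can compute. It is required that $\mathcal A_k\subset\mathcal G_k$ for $k\le K$. (The further condition on decoding sets in [1] will not be needed.) The jointly decoded sets and the known sets are

$$\mathcal T_k=\mathcal G_k\cap[0,a_k),\qquad \mathcal C_i=\{j\in\mathcal G_k:j>i\}\quad\text{for } i\in\mathcal A_k .$$

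Message $i$ has a rate $R_i>0$ and a random variable $V_i$. The joint distribution is $\prod_i p(v_i|v_{\mathcal C_i})$, and the channel inputs are $X_k=V_{a_k}$. Alphabets may be finite or, more generally, standard Borel. Write $R(\mathcal S)=\sum_{i\in\mathcal S}R_i$ and

$$c_{ki}=I(V_i;Y_k|V_{\mathcal C_i}).\tag{2}$$

For $\mathcal I\subset\mathcal T_k$, let $\mathcal I'$ consist of the members of $\mathcal T_k$ that do not descend from $\mathcal I$. Let $\mathcal J_{\mathcal I}$ consist of the members of $\mathcal I$ with no proper ancestor in $\mathcal I$. The rate constraints of [1, Theorem 3] are

$$R(\mathcal D_k)\le\sum_{i\in\mathcal I'}c_{ki}+R(\mathcal J_{\mathcal I})\qquad\text{for all } \mathcal I\subset\mathcal T_k,\ 1\le k\le K+1.\tag{3}$$

As usual, $R_0$ is achievable if there are codes with rate arbitrarily close to $R_0$ and arbitrarily small error probability.

**Definition 1 (Closed Protocol).** A protocol is *closed* if $\mathcal C_i\subset\mathcal G_k$ for every receiver $k$ and every $i\in\mathcal T_k$.

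In words, node $k$ can compute the messages on which its terms in (3) are conditioned. For the rest of this section, fix a closed protocol and rates satisfying (3).

### B. From a Tree to a Chain

Let $s_k=\min\mathcal G_k$. For $k\ge1$ we have $s_k<a_k$.

**Lemma 1 (Nested Knowledge).** *For every $k$, $\mathcal G_k=[s_k,N)$. Consequently $\mathcal T_k=[s_k,a_k)$, and $\mathcal C_i=(i,N)$ for every $i$.*

*Proof.* We use induction on $k$, starting from $\mathcal G_0=[0,N)$. For $k\ge1$, the message $s_k$ lies in $\mathcal T_k$ and in some $\mathcal A_j$ with $j<k$. The claim for $\mathcal G_j$ gives $\mathcal C_{s_k}=(s_k,N)$, and closedness places this set in $\mathcal G_k$. ∎

Assign to each message the smallest decoding rate among the receivers that know it:

$$\rho_i=\min\{R(\mathcal D_j):1\le j\le K+1,\ s_j\le i\}.\tag{4}$$

Since $s_j=0$ holds exactly when $\mathcal D_j=\{0\}$, we have $R_0=\rho_0\ge\rho_1\ge\cdots\ge\rho_{N-1}>0$.

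**Lemma 2 (Prefix Constraints).** *For every receiver $k$, with $s=s_k$,*

$$\rho_s\le\sum_{i=s}^{a_k-1}c_{ki},\qquad\qquad \rho_s-\rho_l\le\sum_{i=s}^{l-1}c_{ki}\quad(s<l<a_k).\tag{5}$$

*Proof.* By (4), $\rho_s\le R(\mathcal D_k)$, so the first inequality follows from (3) with $\mathcal I=\emptyset$.

For the second, choose $j$ with $s_j\le l$ and $\rho_l=R(\mathcal D_j)$. If $s_j\le s$, then $\rho_s\le\rho_l$ and there is nothing to prove. Otherwise take $\mathcal I=\mathcal D_j\cap\mathcal T_k$ in (3). Then $R(\mathcal J_{\mathcal I})\le\rho_l$, and it suffices to show that $\mathcal I'\subset[s,l)$.

By Lemma 1, any $i\in[l,a_k)$ descends from some $d\in\mathcal D_j$. Here $d\ge s_j>s$. Also $d<a_k$, because $d$ is sent by a node no later than the sender of $i$. Thus $d\in\mathcal I$, and $i\notin\mathcal I'$. ∎

The tree plays no further part in the proof.

### C. Encoding

Sample $V_{N-1},\ldots,V_0$ successively as $V_i=\phi_i(U_i,V_{>i})$, where $U_0,\ldots,U_{N-1}$ are independent and uniform on $[0,1]$. Then $X_k=\psi_k(U_{\ge a_k})$ for some function $\psi_k$. For every $i$, the conditional law of $Y_k$ given $U_{\ge i}$ equals its conditional law given $V_{\ge i}$, since the other variables are produced from $V_{\ge i}$ with fresh randomness. Using this for $i$ and $i+1$, and then the independence of the $U_i$, we get

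$$c_{ki}=I(U_i;Y_k|U_{>i})=I(U_i;Z_{ki}),\qquad Z_{ki}=(Y_k,U_{>i}).\tag{6}$$

Fix $0<\theta<1$ and put $\ell_i=\lfloor n\theta\rho_i\rfloor$. For a string $w$ of at least $\ell_i$ bits, let the *label* $f_i(w)$ be its first $\ell_i$ bits. The source sends $\ell_0$-bit strings $w^1,\ldots,w^B$ in $B+N-1$ blocks of length $n$. For $b\notin\{1,\ldots,B\}$, let $w^b$ be the all-zero string, known to all nodes.

For each block $t$ and each layer $i$, draw an independent codebook of $2^{\ell_i}$ words $\mathbf u_i^t(\cdot)$ of length $n$, with entries i.i.d. as $U_i$. In block $t$, layer $i$ carries the codeword

$$\mathbf u_i^t\big(f_i(w^{t-i})\big).$$

Node $k$ transmits $\psi_k$, applied symbol by symbol to the codewords of the layers $i\ge a_k$.

Receiver $k$ will decode $f_{s_k}(w^b)$ at the end of block $b+a_k-1$. This gives it $f_i(w^b)$ for all $i\ge s_k$. A relay needs these labels only for $i\ge a_k$, in block $b+i$, so it has them in time. The destination has $s_{K+1}=0$ and recovers $w^b$ itself.

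### D. Decoding

Fix $k$ and $b$, and write $s=s_k$. For $i\in[s,a_k)$, the layers $j>i$ in block $b+i$ carry labels of the older strings $w^{b+i-j}$. Node $k$ has already decoded these labels, so it knows the sequence $\mathbf z$ of values of $Z_{ki}$ in that block.

Let $\imath_{ki}(u;z)$ be the base-2 logarithm of the density of the joint law of $(U_i,Z_{ki})$ with respect to the product of its marginals. Its mean is $c_{ki}$ by (6). (If $c_{ki}=\infty$, first quantize both variables so that their mutual information is finite and exceeds $R(\mathcal D_k)$. This preserves (3) and (5).) A candidate $v\in\{0,1\}^{\ell_s}$ *passes test $i$* if its codeword $\mathbf u=\mathbf u_i^{b+i}(f_i(v))$ satisfies

$$\sum_{r=1}^n\imath_{ki}(u_r;z_r)\ge n(c_{ki}-\epsilon).\tag{7}$$

The receiver outputs the unique candidate that passes all tests $i\in[s,a_k)$, if there is one.

Fix the source strings, and consider the system in which every node is supplied with the correct values of the labels it has previously decoded. The actual system coincides with this one up to the first error. It therefore suffices to show that each of the $(K+1)B$ decoding steps in this system fails with vanishing probability.

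In this system each block is an i.i.d. sample from the single-letter law, so the true candidate passes its tests with probability tending to one. The unsent codewords are independent of one another and of everything sent and received. Since $\mathbb E\,2^{\imath_{ki}(U_i;z)}=1$ for almost every $z$, Markov's inequality shows that, given $\mathbf z$, an unsent codeword satisfies (7) with probability at most $2^{-n(c_{ki}-\epsilon)}$. Different tests use different codebooks. Hence a candidate whose labels are wrong on a set $\mathcal S$ of tested layers satisfies

$$\Pr(\text{all tests are passed})\le 2^{-n\sum_{i\in\mathcal S}(c_{ki}-\epsilon)}.\tag{8}$$

Group the wrong candidates by the first $l\in(s,a_k)$ at which their label is right, with $l=a_k$ if there is none. Put $\Delta=\rho_s-\rho_l$ for $l<a_k$, and $\Delta=\rho_s$ for $l=a_k$. If $\Delta=0$, group $l$ is empty. Otherwise it has at most $2^{n\theta\Delta+1}$ members, each wrong on all of $[s,l)$. By (8) and (5), the probability that some member passes is at most

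$$2^{n\theta\Delta+1}\,2^{-n(\Delta-N\epsilon)}=2\cdot2^{-n((1-\theta)\Delta-N\epsilon)}.\tag{9}$$

We have arrived at the theorem of Razaghi and Yu.

**Theorem 1 (Achievable Rate of Parity Forwarding).** *Consider a memoryless network with $K$ relays, a closed protocol $(\tau,\mathcal A,\mathcal D)$, and any distribution $\prod_i p(v_i|v_{\mathcal C_i})$. If positive rates $R_0,\ldots,R_{N-1}$ satisfy (3), then $R_0$ is achievable.*

*Proof.* Choose $\epsilon>0$ such that $N\epsilon<(1-\theta)\Delta$ for each of the finitely many positive values of $\Delta$. Each decoding step has at most $N$ groups, so by (9) the error probability tends to zero as $n\to\infty$. Some fixed choice of codebooks does at least as well as the average. The rate tends to $\theta R_0B/(B+N-1)$. Let $B\to\infty$ and $\theta\to1$. ∎

## IV. Examples and an Extension

### A. Chain Trees Suffice

Given a closed protocol, keep its message sets and distribution, replace its tree by the chain $0\to1\to\cdots\to N-1$, and take $\mathcal D_k=\{s_k\}$. By Lemma 1, the known sets do not change. With the rates $\rho_i$, the nontrivial constraints in (3) for this chain are exactly (5). Hence every rate given by a closed protocol is also given by a chain with the same number of messages.

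### B. A Three-Relay Network Where the Formula Fails

Let $X_0$ consist of two bits, and let $X_1,X_2,X_3$ be single bits. Set

$$Y_1=Y_3=X_0,\qquad Y_4=(X_2,X_3).$$

The output $Y_2$ is a pair of bits, indexed by $0$ and $1$. The one in position $X_3$ equals $X_1$, and the other is a fresh fair bit.

Take $\mathcal A_k=\{k\}$, the tree with edges $0\to1\to2$ and $0\to3$, and

$$\mathcal D_1=\mathcal D_3=\mathcal D_4=\{0\},\qquad\mathcal D_2=\{1\}.$$

This protocol meets all the conditions of [1, Section IV-A]. Its known sets are $\mathcal C_0=\{1,2,3\}$, $\mathcal C_1=\{2,3\}$, and $\mathcal C_2=\mathcal C_3=\emptyset$. It is not closed, because $1\in\mathcal T_2$ and $3\notin\mathcal G_2$.

**Theorem 2 (Closedness Cannot Be Omitted).** *For this network and protocol, (3) can be satisfied with $R_0=2$, but the capacity is at most $\frac12\log_2 12<1.8$.*

*Proof.* Take independent uniform inputs and rates $(R_0,R_1,R_2,R_3)=(2,1,1,1)$. Then $c_{10}=c_{30}=2$ and $c_{21}=c_{42}=c_{43}=1$.

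For $k\le3$, the single member $d$ of $\mathcal D_k$ has $c_{kd}=R_d$ and lies in $\mathcal I'$ or in $\mathcal J_{\mathcal I}$, so (3) holds. For $k=4$, the case $0\in\mathcal I$ is trivial. If $0\notin\mathcal I$, each of the branches $\{1,2\}$ and $\{3\}$ contributes at least one to the right side of (3). It does so through a rate if it meets $\mathcal I$, and through $c_{42}$ or $c_{43}$ otherwise.

For the converse, take a code of length $n$ with $M$ equally likely messages and success probability $P$. We may assume that it is deterministic. The words sent by relays 1 and 3 are functions $\mathbf x(m)$ and $\mathbf s(m)$ of the message. Relay 2 receives an $n\times2$ binary array $\mathbf y$ and sends a word $g(\mathbf y)\in\{0,1\}^n$. Write $\mathbf y[\mathbf s]$ for the $n$ entries selected by $\mathbf s$. Given $m$, the array is uniform on the $2^n$ solutions of $\mathbf y[\mathbf s(m)]=\mathbf x(m)$. The destination outputs $\hat m(g(\mathbf y),\mathbf s(m))$.

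Call a pair $(\mathbf y,\mathbf s)$ *good* if $\mathbf y[\mathbf s]=\mathbf x(\hat m(g(\mathbf y),\mathbf s))$, and let $G$ be the number of good pairs. Each possible outcome $(m,\mathbf y)$ that is decoded correctly gives a different good pair $(\mathbf y,\mathbf s(m))$. Therefore $MP\le2^{-n}G$.

Suppose $\mathbf s$ and $\mathbf s'$ agree in $e(\mathbf s,\mathbf s')$ positions. An array that is good with both is determined by $g(\mathbf y)$ and by the $e(\mathbf s,\mathbf s')$ entries that neither selects. The Cauchy–Schwarz inequality over the $4^n$ arrays now gives

$$G^2\le4^n\sum_{\mathbf s,\mathbf s'}2^{\,n+e(\mathbf s,\mathbf s')}=4^n\,2^n\,6^n.$$

Thus $MP\le12^{n/2}$. ∎

The obstacle is that relay 2 cannot tell which of its two bits is useful. Related networks, in which a noisy relay must describe its observation over a limited link, are studied by Kang and Ulukus [12].

### C. Protocols That Are Not Closed

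The formula becomes valid for every protocol once each receiver conditions only on what it knows. Knowledge need no longer be nested, so here we return to the bin indices and error patterns of [1], while keeping the schedule and tests of Section III.

**Theorem 3 (Achievable Rate of an Arbitrary Protocol).** *Consider any protocol. Let $U_0,\ldots,U_{N-1}$ be independent, and let each $X_k$ be a function of $(U_j:j\in\mathcal G_k,\ j\ge a_k)$. If positive rates satisfy (3) with $c_{ki}$ replaced by*

$$\tilde c_{ki}=I(U_i;Y_k\,|\,U_j:j\in\mathcal G_k,\ j>i),$$

*then $R_0$ is achievable.*

*Proof.* Let $\nu_i$ be the number of descendants of $i$, and put $\ell_i=\lfloor n(R_i-2\epsilon\nu_i)\rfloor$ for a small $\epsilon>0$. The label of the root is the source string. Every other label is obtained from its parent's label by an independent, uniformly random map $h_i$ into $\{0,1\}^{\ell_i}$.

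Use the codebooks and schedule of Section III-C. Node $k$ decodes the label of each $d\in\mathcal D_k$ separately. It applies (7), with $\tilde c_{ki}$ and $Z_{ki}=(Y_k,\,U_j:j\in\mathcal G_k,\ j>i)$, to the descendants $i$ of $d$ in $\mathcal T_k$. It thereby learns all labels in $\mathcal G_k$, which are the only ones it needs for encoding and for later tests. Given the maps, the argument leading to (8) applies unchanged.

Condition on the true label of $d$ and fix a wrong candidate. The set $\mathcal S$ of tested layers on which it is wrong is a subtree with root $d$. Let $\partial\mathcal S$ consist of the members of $\mathcal T_k\setminus\mathcal S$ whose parent lies in $\mathcal S$. For a particular $\mathcal S$ to occur, each $h_j$ with $j\in\partial\mathcal S$ must agree at two distinct arguments that are determined by the other maps. This has probability at most $2^{-\sum_{j\in\partial\mathcal S}\ell_j}$.

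For $\mathcal I=\mathcal T_k\setminus\mathcal S$ we have $\mathcal I'=\mathcal S$ and $\mathcal J_{\mathcal I}=\partial\mathcal S\cup(\mathcal D_k\setminus\{d\})$. The hypothesis and a count of descendants therefore give

$$R_d\le\sum_{i\in\mathcal S}\tilde c_{ki}+R(\partial\mathcal S),\qquad \nu_d\ge|\mathcal S|+\sum_{j\in\partial\mathcal S}\nu_j .$$

By (8), the expected number of wrong candidates that have pattern $\mathcal S$ and pass all tests is at most

$$2^{\,\ell_d-\sum_{j\in\partial\mathcal S}\ell_j-n\sum_{i\in\mathcal S}(\tilde c_{ki}-\epsilon)}\le2^{N-n\epsilon|\mathcal S|}.$$

There are at most $2^N$ patterns, all nonempty, so the error probability vanishes. Let $B\to\infty$ and $\epsilon\to0$. ∎

This correction preserves every term that the decoder of [1] can evaluate. Suppose that the superposition encoder of [1] is well defined, meaning that $j\in\mathcal C_i$ implies $\mathcal C_j\subset\mathcal C_i$. Sample $V_i=\phi_i(U_i,V_{\mathcal C_i})$, so that $V_{\mathcal C_i}$ is a function of $U_{\mathcal C_i}$ and the inputs have the form required in Theorem 3. Whenever $\mathcal C_i\subset\mathcal G_k$,

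$$\tilde c_{ki}\ge I(U_i;Y_k|U_{\mathcal C_i})\ge I(V_i;Y_k|U_{\mathcal C_i})\ge I(V_i;Y_k|V_{\mathcal C_i})=c_{ki}.$$

The three inequalities follow, in order, from the independence of the $U_j$, from data processing, and from the Markov chain $V_i-V_{\mathcal C_i}-U_{\mathcal C_i}$.

## V. Conclusions

This paper derives the parity forwarding rate from a scheme that forwards prefixes of the source message. The property that makes the original decoder well defined also forces the nodes' knowledge to be nested, and the tree constraints then imply one constraint per prefix. The gain of closed parity forwarding protocols over full decoding is thus obtained by partial decoding alone. For protocols that are not closed, the original formula can exceed the capacity, and it is repaired by restricting the conditioning to the messages that each receiver knows.
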